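\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\DeclareMathOperator{\spn}{span}

\title{Stabilizer Sharding for Differentiable Statevector Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We shard a $q$-qubit statevector over $2^g$ accelerators, $q\ge 2g$, by the
eigenvalues of $g$ commuting Pauli operators. Every circuit with $T$ Pauli
rotations and any number of Clifford gates can then be simulated exactly with
at most $2\lceil T/(4q-5g+1)\rceil$ all-to-all exchanges, and differentiated
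with as many again. We prove a nearly matching lower bound. For the
CNOT-ladder ansatz of TorchQuantumDistributed at 28 qubits on 1024
accelerators, we give a schedule that at large depth uses at least $3.7$ times
fewer exchanges than the optimal qubit staging.
\end{abstract}

\begin{table}[!hb]
\centering\small
\begin{tabular}{l|c|c}
 & Rotations per exchange & $q=28$, $g=10$\\
\hline
Gate-by-gate sharding (\texttt{tqd}, Atlas, QSimAdv) & no guarantee & none\\
Pairwise exchange (\texttt{phase2}, Rieger et al.) & $1$ & $1$\\
Limit for sharding by qubits (Theorem~\ref{thm:lower}) & $O(\log q)$ & $<4.7$\\
Limit for partitions of the amplitudes (Theorem~\ref{thm:lower}) & $\le q-g$ & $\le 18$\\
\hline
Stabilizer sharding (Theorem~\ref{thm:main}) & $\ge\rho=2q-\frac52g+\frac12$ & $\ge 31.5$\\
Limit for stabilizer sharding (Theorem~\ref{thm:lower}) & $\le\rho+O((\log q)/g)$ & $<32.5$
\end{tabular}
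\caption{Worst-case number of rotations simulated per exchange on long
circuits. In the first row, CNOT gates alone force exchanges. The other rows
refer to circuits whose Clifford gates have been moved to the end, as in
Equation~\eqref{eq:normal}.}
\label{tab:summary}
\end{table}

\section{Introduction}

TorchQuantumDistributed (\texttt{tqd}) \citep{tqd} showed that differentiable
statevector simulation can be spread over as many as 1024 accelerators. It
uses $g$ of the qubits as the address of an accelerator, and redistributes the
state when a gate needs one of them. Its authors measure this communication on
a ladder ansatz and leave its reduction to future work. Data movement is a
leading cost in other distributed simulators too \citep{mao}. The choice of
which qubits to shard, and when, is already solved optimally by Atlas
\citep{atlas}, so a further saving requires a larger family of layouts.

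We let the address be the joint eigenvalue of any $g$ independent commuting
Pauli operators. Our main result, Theorem~\ref{thm:main}, chooses a sequence
of such layouts in polynomial time, so that one ordinary all-to-all pays for
$\rho=2q-\frac52g+\frac12$ arbitrary Pauli rotations on average.
Theorem~\ref{thm:lower} shows that no rearrangement of the amplitudes reaches
this rate, and that the coefficients $2$ and $\frac52$ are optimal for our
family of layouts (Table~\ref{tab:summary}). Theorem~\ref{thm:ladder} raises
the rate to $3q-g-6$ on the ladder ansatz, where qubit staging is limited to
$q-g$. All results are proved operation counts. We report no implementation or
timings.

\section{Background}

\subsection{Development of distributed simulation}

\paragraph{Sharding by qubits}
Swapping sharded and local qubits goes back at least to \citet{deraedt}.
\citet{haner} group the swaps into all-to-all steps and exempt certain gates
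on sharded qubits from communication. Atlas \citep{atlas} minimizes the number
of stages with an integer program, and QSimAdv \citep{qsimadv} treats
placement as offline paging. Layouts that are linear over $\bb F_2$ are
classical in parallel I/O \citep{cormen}, and \citet{orfi} use them to
distribute Pauli propagation.

\paragraph{Pauli rotations and Clifford frames}
Clifford gates can be commuted to the end of a circuit, leaving multi-qubit
Pauli rotations \citep{litinski}. Each rotation needs at most one pairwise
exchange of shards \citep{jones}, and \citet{rieger} combine these two facts
in an MPI simulator. The simulator \texttt{phase2} \citep{phase2} shares one
exchange among consecutive rotations that agree on the sharded qubits. Clifft
\citep{clifft} and SymFT \citep{symft} use Clifford frames to shrink the dense
state of near-Clifford circuits. \citet{laakkonen} resynthesizes
Clifford$+R_Z$ circuits for networked quantum processors, where the cost is
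the number of nonlocal gates.

\paragraph{Symmetries and alternating forms}
Block-diagonalizing Pauli operators by their commuting symmetries is the qubit
tapering of \citet{tapering}, and Lemma~\ref{lem:local} is that idea applied
to part of a circuit. Lemma~\ref{lem:pair} is a relative of the classical fact
that two alternating forms share an isotropic subspace of half the dimension
\citep{scharlau,bgh}. Our counting argument is in the spirit of
\citet{olshanskii}. To our knowledge, the linking of successive symmetry
groups by single exchanges and the resulting bounds are new.

\subsection{Mathematical preliminaries}

\paragraph{Notation}
Vectors are bold lower case, matrices bold capitals, sets blackboard, and
random variables sans-serif. The conjugate transpose is $\mb U^*$, the
all-zero basis state is $\mb e_0$, and $[a,b]$ is an interval of integers.
Logarithms are base 2. There are $d=2^g$ accelerators, each holding a shard of
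$M=2^{q-g}$ entries. We assume $g\ge1$ and $q\ge2g$ throughout, which holds in
all the multi-accelerator tests of \citet{tqd}.

Qubits $0,\dots,g-1$ of the stored vector are \emph{sharded}, and the others
are \emph{local}. An \emph{exchange} swaps $k\le g$ sharded qubits with $k$
local ones. It is one all-to-all in which every accelerator sends
$(1-2^{-k})M$ entries.

\subsubsection{Pauli operators as bit vectors}

A Hermitian Pauli operator proportional to $\mb X^{\mb x}\mb Z^{\mb z}$ has
the \emph{label} $(\mb x,\mb z)\in\bb F_2^{2q}$. Two such operators commute
exactly when the nondegenerate alternating form
\[
\omega\big((\mb x,\mb z),(\mb x',\mb z')\big)=\mb x\cdot\mb z'+\mb z\cdot\mb x'
\]
vanishes on their labels. Orthogonality always refers to $\omega$, so
$\dim\bb A^\perp=2q-\dim\bb A$. A subspace is \emph{isotropic} if it is
orthogonal to itself. The \emph{radical} of $\bb A$ is $\bb A\cap\bb A^\perp$.
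If $\bb A$ has dimension $v$ and its radical has dimension $r$, then $v-r$ is
even and the largest isotropic subspaces of $\bb A$ have dimension $(v+r)/2$.
In particular, a subspace of odd dimension has a nonzero radical.

\subsubsection{Clifford primer}

A Clifford unitary maps Pauli operators to Pauli operators under conjugation,
and preserves $\omega$. We use two standard facts, both constructive in
polynomial time.
\begin{itemize}
\item[(F1)] Commuting Hermitian Pauli operators with independent labels can be
mapped by one Clifford to the $\mb Z$ operators of prescribed distinct qubits
\citep{gottesman,ag}.
\item[(F2)] Every Clifford is a layer of Hadamard gates between two
Hadamard-free Cliffords. Each of the latter permutes the basis by an affine
map and applies phases given by a quadratic form \citep{bm}.
\end{itemize}
By (F2), a Clifford on the local qubits costs $O(qM)$ operations per
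accelerator. We count arithmetic on amplitudes, and bitwise operations and
parities on $q$-bit words, at unit cost.

We consider circuits of Clifford gates and $T$ Pauli rotations. This includes
Clifford$+T$ circuits and the universal gate set of \texttt{tqd}, which is
CNOT with single-qubit rotations. Moving the Clifford gates to the end gives
\begin{equation}\label{eq:normal}
\mb U(\bs\theta)=\mb C\,\mb R_T\cdots\mb R_1,\qquad
\mb R_t=\exp(-i\theta_t\mb P_t/2),
\end{equation}
where the Clifford $\mb C$ and the Pauli operators $\mb P_t$ do not depend on
$\bs\theta$. We call the label $\mb p_t$ of $\mb P_t$ the \emph{axis} of the
rotation, and write $\bs\phi_t=\mb R_t\cdots\mb R_1\mb e_0$.

\section{Design Principles}

\paragraph{Shard by symmetries}
A \emph{layout} is a $g$-dimensional isotropic subspace
$\bb S\subset\bb F_2^{2q}$. A \emph{frame} for $\bb S$ is a Clifford $\mb F$
such that the labels of $\mb F^*\mb Z_i\mb F$, $i<g$, span $\bb S$. We store
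$\mb F\bs\phi_t$ in place of $\bs\phi_t$. Each accelerator then holds the
component of the state in one joint eigenspace of $\bb S$.

\paragraph{Keep the existing collective}
The state moves only through exchanges. The layouts before and after an
exchange are spanned by $\mb Z$ operators of one frame, so they must be
orthogonal. Accordingly, a \emph{schedule} splits the rotations into
consecutive, possibly empty, \emph{windows} with axis sets
$\bb W_1,\dots,\bb W_K$, and specifies layouts with
\begin{equation}\label{eq:schedule}
\bb S_j\perp\bb W_j,\qquad \bb S_j\perp\bb S_{j+1}.
\end{equation}
Adjacent commuting rotations may be interchanged beforehand. We show below
that every schedule can be executed with $K-1$ exchanges.

\paragraph{Compile once}
A schedule depends only on the axes. It therefore serves every batch element
and every optimizer step.

\section{Algorithm Details}

We first show how to execute a schedule, then how to find a short one, and
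then how to measure and differentiate. We describe a single statevector, since
batch elements are treated identically.

\subsection{Bookkeeping}

\begin{lemma}\label{lem:local}
In any frame for $\bb S$, a rotation with axis in $\bb S^\perp$ takes $O(M)$
operations per accelerator and no communication.
\end{lemma}
\begin{proof}
The operator $\mb F\mb P_t\mb F^*$ commutes with $\mb Z_0,\dots,\mb Z_{g-1}$.
It therefore equals $\mb Z^{\mb z}\otimes\mb Q$ for a Hermitian Pauli operator
$\mb Q$ on the local qubits. The accelerator with address $\mb a$ applies
$\cos(\theta_t/2)\mb I-i(-1)^{\mb a\cdot\mb z}\sin(\theta_t/2)\mb Q$.
\end{proof}

\begin{lemma}\label{lem:move}
If $\bb S\perp\bb S'$ are layouts, any frame for $\bb S$ can be changed into a
frame for $\bb S'$ with at most one exchange and $O(qM)$ operations per
accelerator.
\end{lemma}
\begin{proof}
Write all operators in the current frame, so that $\bb S$ is spanned by
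$\mb Z_0,\dots,\mb Z_{g-1}$. Let $\dim(\bb S\cap\bb S')=g-k$. An invertible
linear map on the sharded bits only renumbers the accelerators. After such a
renumbering, $\bb S\cap\bb S'$ is spanned by $\mb Z_k,\dots,\mb Z_{g-1}$.

Extend these operators to a basis of $\bb S'$. The $k$ new elements commute
with $\bb S$, so they have the form $\mb Z^{\mb z_i}\otimes\mb Q_i$ for
$0\le i<k$. The $\mb Q_i$ commute because $\bb S'$ is isotropic. Their labels
are independent, since otherwise a nontrivial combination of the new elements
would lie in $\bb S\cap\bb S'$.

By (F1), a Clifford on the local qubits maps each $\mb Q_i$ to $\mb Z_{g+i}$.
Apply it. Next, accelerator $\mb a$ flips qubit $g+i$ whenever
$\mb a\cdot\mb z_i=1$. This is a product of CNOTs with sharded controls. It
maps $\mb Z^{\mb z_i}\mb Z_{g+i}$ to $\mb Z_{g+i}$ and fixes
$\mb Z_0,\dots,\mb Z_{g-1}$. Now $\bb S'$ is spanned by
$\mb Z_k,\dots,\mb Z_{g+k-1}$. One exchange, swapping qubit $i$ with qubit
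$g+i$ for all $i<k$, gives a frame for $\bb S'$.
\end{proof}

\subsection{Sharding and window grouping}

If layouts are chosen one at a time, a dimension count guarantees windows of
only $2q-3g+1$ rotations. We do better by building two layouts together, one
vector from each in turn.

\begin{lemma}\label{lem:pair}
Let $\bb A,\bb B\subseteq\bb F_2^{2q}$ be subspaces with $\dim\bb A\ge2k-1$
and $\dim\bb B\ge2k$. In polynomial time one can find $k$-dimensional
subspaces $\bb S\subseteq\bb A$ and $\bb S'\subseteq\bb B$ such that
$\bb S+\bb S'$ is isotropic.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Choose
$\bb A_1\subseteq\bb A$ of dimension $2k-1$, and a nonzero vector $\mb s$ in
its radical. Then choose $\bb B_1\subseteq\bb B\cap\mb s^\perp$ of dimension
$2k-1$, and a nonzero vector $\mb s'$ in its radical. Note that
$\mb s\perp\mb s'$.

Let $\bb A_2$ be the intersection of $\mb s'^\perp$ with a complement of
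$\spn\{\mb s\}$ in $\bb A_1$. Let $\bb B_2$ be a complement of
$\spn\{\mb s'\}$ in $\bb B_1$. Then $\dim\bb A_2\ge2k-3$ and
$\dim\bb B_2=2k-2$, and both spaces are orthogonal to both $\mb s$ and
$\mb s'$. Apply the induction hypothesis to $\bb A_2$ and $\bb B_2$. Adjoin
$\mb s\notin\bb A_2$ to the first resulting subspace and
$\mb s'\notin\bb B_2$ to the second. Every step is Gaussian elimination.
\end{proof}

\begin{algorithm}[ht]
\caption{Scheduling pseudocode}\label{alg:pair}
\begin{algorithmic}
\Require axes $\mb p_1,\dots,\mb p_T$
\Ensure a schedule with $K=2\lceil T/(4q-5g+1)\rceil$ windows
\State $\bb S_0\gets\{\mb 0\}$
\For{$j=1,3,\dots,K-1$}
\State $\bb W_j\gets$ the next $2q-3g+1$ axes \Comment{or all that remain}
\State $\bb W_{j+1}\gets$ the next $2q-2g$ axes \Comment{or all that remain}
\State $\bb A\gets(\spn\bb W_j+\bb S_{j-1})^\perp$, \quad
       $\bb B\gets(\spn\bb W_{j+1})^\perp$
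\State $(\bb S_j,\bb S_{j+1})\gets$ the subspaces of Lemma~\ref{lem:pair} with $k=g$
\EndFor
\end{algorithmic}
\end{algorithm}

In Algorithm~\ref{alg:pair} we have $\dim\bb A\ge2q-(2q-3g+1)-g=2g-1$ and
$\dim\bb B\ge2g$, so Lemma~\ref{lem:pair} applies. It gives two layouts with
$\bb S_j\perp\bb S_{j+1}$. The remaining conditions of \eqref{eq:schedule}
follow from $\bb S_j\subseteq\bb A$ and $\bb S_{j+1}\subseteq\bb B$.

Some circuits admit much longer windows, and these can also be found
efficiently.

\begin{proposition}\label{prop:greedy}
If a circuit has a schedule with $E$ exchanges that keeps the given order of
rotations, then a schedule with at most $2E$ exchanges can be found in
polynomial time.
\end{proposition}
\begin{proof}
Call a window $\bb W$ feasible if $(\spn\bb W)^\perp$ contains a layout. This
is decided by computing the radical. Subwindows of feasible windows are
feasible, so repeatedly taking the longest feasible window gives at most $E+1$
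windows. Choose a layout for each. For consecutive layouts $\bb S,\bb S'$, the
space $(\bb S+\bb S')^\perp$ has dimension at least $2q-2g\ge2g$, so it
contains a layout. Insert that layout between them with an empty window.
\end{proof}

\subsection{Measurement and shot noise}

The final Clifford $\mb C$ may be arbitrary, but a single exchange accounts
for it.

\begin{lemma}\label{lem:read}
From any frame, at most one exchange and $O(qM)$ operations per accelerator
turn the stored vector into the output state $\bs\psi=\mb C\bs\phi_T$, up to a
known affine permutation of the entries and a phase on each entry.
\end{lemma}
\begin{proof}
The labels of the operators $\mb C^*\mb Z^{\mb z}\mb C$ form an isotropic
space $\bb L$ of dimension $q$. If $\bb S$ is the current layout, then
$\dim(\bb L\cap\bb S^\perp)\ge q-g\ge g$. Use Lemma~\ref{lem:move} to pass to
a layout inside this intersection. In the new frame, $\bb L$ contains
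$\mb Z_0,\dots,\mb Z_{g-1}$ and commutes with them. It is therefore spanned by
them and by $q-g$ independent commuting Pauli operators on the local qubits.
By (F1), a local Clifford maps the latter to $\mb Z_g,\dots,\mb Z_{q-1}$.

In the resulting frame $\mb F$ the stored vector is $\mb F\mb C^*\bs\psi$.
Conjugation by $\mb F\mb C^*$ maps each $\mb Z^{\mb z}$ to
$\pm\mb Z^{\mb z'}$, with $\mb z'$ and the sign exponent linear in $\mb z$.
Hence $\mb F\mb C^*$ permutes the computational basis affinely, up to phases.
\end{proof}

Each accelerator now knows the probabilities $\pi_x=|\psi_x|^2$ on a known set
of $M$ outcomes, and these sets partition all outcomes. The exact hierarchical
multinomial sampler of \citet{tqd} needs only such a partition, so it applies
unchanged.

\subsection{Backpropagation}

We use the adjoint method \citep{gacon}, which also underlies the invertible
backward pass of \texttt{tqd}. Let $\mathcal L$ be a differentiable function
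of the probabilities, and set
$\lambda_x=(\partial\mathcal L/\partial\pi_x)\psi_x$. This entrywise scaling
can be done directly in the frame of Lemma~\ref{lem:read}. Since
$\mathrm d\mathcal L=2\operatorname{Re}(\bs\lambda^*\mathrm d\bs\psi)$,
Equation~\eqref{eq:normal} gives
\begin{equation}\label{eq:grad}
\frac{\partial\mathcal L}{\partial\theta_t}
=\operatorname{Im}(\bs\lambda_t^*\mb P_t\bs\phi_t),\qquad
\bs\lambda_t=\mb R_{t+1}^*\cdots\mb R_T^*\mb C^*\bs\lambda .
\end{equation}
We can now state the main result.

\begin{theorem}\label{thm:main}
Let $q\ge2g$. Any $q$-qubit circuit of Clifford gates and $T\ge1$ Pauli
rotations can be compiled in polynomial time so that $2^g$ accelerators
compute all its output probabilities exactly with at most
\[
2\left\lceil\frac{T}{4q-5g+1}\right\rceil
\]
exchanges, using $O(M)$ amplitude storage and $O((T+q)M)$ operations each.
Given $\partial\mathcal L/\partial\bs\pi$, all $T$ derivatives are computed
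within the same bounds, with two vectors per exchange and one all-reduce of
$T$ scalars.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:pair} and choose a frame $\mb F$ for $\bb S_1$. By
(F2), each entry of $\mb F\mb e_0$ is computable in $O(q)$ operations, so the
initial shards need no communication. Lemmas~\ref{lem:local}
and~\ref{lem:move} execute the schedule with at most $K-1$ exchanges, and
Lemma~\ref{lem:read} uses at most one more. Since $4q-5g\ge3q/2$, we have
$K=O(T/q+1)$. The work is therefore $O(TM+KqM)=O((T+q)M)$.

Every step is unitary. Undoing the steps on both $\bs\psi$ and $\bs\lambda$
produces $\mb F\bs\phi_t$ and $\mb F\bs\lambda_t$ for $t=T,\dots,1$, where
$\mb F$ is now the frame in which $\mb R_t$ was applied. In that frame
$\mb P_t$ acts within shards. So \eqref{eq:grad} is a sum of $d$ locally
computed terms, each costing $O(M)$, and all $T$ sums are taken at the end.
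\end{proof}

An arbitrary input state costs one additional exchange: start
Algorithm~\ref{alg:pair} with $\bb S_0$ equal to the layout in which that
state is supplied.

\section{Cost Analysis}

\subsection{Lower bounds}

For a class of simulators, let $E(T)$ be the least number of exchanges between
windows that suffices for every circuit \eqref{eq:normal} with $T$ rotations.
The \emph{rate} of the class is $\limsup_{T\to\infty}T/E(T)$.
Algorithm~\ref{alg:pair} shows that schedules have rate at least
$\rho=(4q-5g+1)/2$. We compare them with three other classes. In each of these,
any transition between windows is charged as just one exchange.

\begin{itemize}
\item A \emph{linear simulator with overhead $\kappa$} splits the rotations
into consecutive windows and realizes
$\mb U(\bs\theta)=\mb A_K\mb B_K\mb A_{K-1}\cdots\mb B_1\mb A_0$ for all
$\bs\theta$. The $\mb A_j$ are arbitrary fixed matrices. Each $\mb B_j$ is an
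arbitrary function of the angles in window $j$, and is block diagonal with $d$
square blocks of size $\kappa M$. This allows non-Clifford bases and redundant
copies of the data.
\item An \emph{amplitude partition} assigns, for each window, $M$ entries of
$\bs\phi_t$ to each accelerator, so that no rotation in the window couples
different accelerators.
\item \emph{Sharding by qubits} uses only layouts spanned by single-qubit
Pauli operators on $g$ distinct qubits.
\end{itemize}

\begin{theorem}\label{thm:lower}
Let $q\ge2g$ and $\Delta=\log(e(2q-g+1))$. The rate is at most
\begin{enumerate}
\item[(a)] $2q-g+2\log\kappa$ for linear simulators with $1\le\kappa<\sqrt d$;
\item[(b)] $q-g$ for amplitude partitions;
\item[(c)] $\big(\log\big(3^g\binom qg\big)+\Delta\big)/g=O(\log q)$ for
sharding by qubits;
\item[(d)] $\rho+(3+\Delta)/g$ for schedules.
\end{enumerate}
\end{theorem}
\begin{proof}
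In every circuit below, consecutive rotations have anticommuting Pauli
operators, so no interchange is available.

(a) Let the $\mb P_t$ cycle through the $2q$ operators
$\mb Z_0\cdots\mb Z_{i-1}\mb X_i$ and $\mb Z_0\cdots\mb Z_{i-1}\mb Y_i$. These
anticommute pairwise and have independent labels. Take $w\le2q$ consecutive
rotations in window $j$. Let their angles range over $\{0,\pi\}$ and set all
other angles to zero. The resulting $2^w$ matrices $\mb U(\bs\theta)$ are
multiples of distinct Pauli operators, so they are linearly independent. They
are also images of $\mb B_j$ under one fixed linear map. Hence
$2^w\le d(\kappa M)^2$, that is, $w\le2q-g+2\log\kappa$. This bound is below
$2q$, so it bounds the length of every window.

(b) Cycle through the $q$ operators $\mb Z_0\cdots\mb Z_{i-1}\mb X_i$. If a
window held $q-g+1$ rotations, the index set of each shard would be closed
under flipping each of $q-g+1$ different bits. It would then have at least
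$2M$ elements.

(c), (d) Suppose a class has $D_0$ layouts, each with at most $D$ permitted
successors, itself included. Fix a nonzero $\mathsf p_0$, and draw each axis
$\mathsf p_t$ uniformly from the affine hyperplane
$\{\mb p:\omega(\mb p,\mathsf p_{t-1})=1\}$. For any layout $\bb S$, this
hyperplane contains either none or half of $\bb S^\perp$. So, given the past,
$\mathsf p_t\in\bb S^\perp$ with probability at most $2^{-g}$.

A fixed choice of $E+1$ windows and layouts therefore serves the random
circuit with probability at most $2^{-gT}$. There are at most
$D_0D^E\binom{T+E}{E}$ such choices, and shorter ones are included by padding
with empty windows. For $E=E(T)$ every circuit is served, so
\[
gT\le\log D_0+E\log D+E\log\big(e(T/E+1)\big).
\]
Both classes consist of linear simulators with $\kappa=1$, so
$T\le(2q-g)(E+1)$ by the proof of (a). Dividing by $gE$ and letting
$T\to\infty$ bounds the rate by $(\log D+\Delta)/g$. Taking $D=3^g\binom qg$
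proves (c).

For (d) we show $D<2^{g\rho+3}$. Fix $\bb S$, and count layouts
$\bb S'\subseteq\bb S^\perp$ with $\dim(\bb S\cap\bb S')=g-k$. Put
$\eta=\prod_{i\ge1}(1-2^{-i})^{-1}<3.5$, so that a $k$-dimensional space has
at least $2^{k^2}/\eta$ ordered bases. The intersection can be chosen in at
most $\eta2^{k(g-k)}$ ways, and in exactly one way if $k=g$. The image of
$\bb S'$ in $\bb S^\perp/\bb S$, a nondegenerate space of dimension $2q-2g$,
is isotropic of dimension $k$. Counting ordered bases, there are at most
$\eta2^{2(q-g)k-k(k-1)/2-k^2}$ such images. An intersection and an image
together determine $\bb S'$ up to $2^{k^2}$ choices of lift. Writing
$\mu(k)=k(g-k)+2(q-g)k-k(k-1)/2$, we obtain
\[
D\le\eta2^{\mu(g)}+\eta^2\sum_{h=1}^{g}2^{\mu(g-h)}.
\]
Here $\mu(g)=g\rho$ and $\mu(g)-\mu(g-h)=2(q-2g)h+h(3h+1)/2$. Since $q\ge2g$
and $\sum_{h\ge1}2^{-h(3h+1)/2}<0.26$, we get
$D<3.5\,(1+3.5\cdot0.26)\,2^{g\rho}<2^{g\rho+3}$.
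\end{proof}

For $g=10$ and $20\le q\le28$ we have $\Delta<7$. At these sizes
Algorithm~\ref{alg:pair} is within one rotation per exchange of the best
worst-case rate of any schedule. By (a), it is also asymptotically optimal
among all linear simulators with constant overhead when $g\to\infty$ and
$g/q\to0$.

\subsection{Scaling on the ladder ansatz}

The ansatz in Listing~2 of \citet{tqd} starts with an $R_Y$ on every qubit.
Each of its $L$ layers then applies CNOTs from qubit $i$ to qubit
$i+1\bmod q$ for $i=0,\dots,q-1$, followed by an $R_Y$ on every qubit. Thus
$T=(L+1)q$.

We compare with \emph{qubit staging}, the model that Atlas solves optimally.
Each stage shards $g$ qubits of the circuit, gates that share a qubit keep
their order, and the target of every CNOT must be local.

\begin{theorem}\label{thm:ladder}
Every qubit staging of the ladder ansatz needs at least
$\lceil Lq/(q-g)\rceil-1$ exchanges, and sends at least $L(1-1/d)M$ entries
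per accelerator. If $q\ge2g+7$, the conclusions of Theorem~\ref{thm:main} hold
for this ansatz with at most
\[
\left\lceil\frac{(L+1)q}{3q-g-6}\right\rceil+1
\]
exchanges, each sending at most $(1-1/d)M$ entries per accelerator and vector.
\end{theorem}

To describe the layouts, let $\mathcal G_t$ be the CNOT from qubit $t\bmod q$
to qubit $t+1\bmod q$, for every integer $t$. The circuit contains
$\mathcal G_q,\dots,\mathcal G_{T-1}$. We identify a Pauli operator placed
anywhere in the infinite sequence with the label of its conjugate at the start
of the circuit, just before $\mathcal G_q$. This preserves $\omega$.

Let $\mb y_t$ be $\mb Y$ on qubit $t\bmod q$ just after $\mathcal G_t$, and
let $\mb y'_t$ be $\mb Y$ on that qubit just before $\mathcal G_t$. List the
rotations of each layer in the qubit order $1,\dots,q-1,0$. Once a qubit
$i\ne0$ has served as a control, no later CNOT of that layer touches it. So
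rotation $t$ has axis $\mb y_t$ if $q\nmid t$, and axis $\mb y'_t$ if
$q\mid t$. Our layouts are spanned by vectors $\mb s_m=\mb y_m+\mb y_{m+1}$,
whose commutation relations are proved in Appendix~\ref{app:ladder}.

\begin{lemma}\label{lem:comm}
Let $q\ge9$. For every integer $m$:
\begin{enumerate}
\item[(i)] $\mb y_m\perp\mb y_{m+k}$ and $\mb y_m\perp\mb y'_{m+k}$ for
$k\in[0,q-2]$;
\item[(ii)] $\mb s_m\perp\mb y_{m+k}$ for
$k\in[4-2q,-q-1]\cup[3-q,q-2]\cup[q+2,2q-3]$;
\item[(iii)] $\mb s_m\perp\mb y'_{m+k}$ for $k\in[3-q,2q-3]\setminus\{0,q+1\}$;
\item[(iv)] $\mb s_m\perp\mb s_{m+k}$ for $k\in[2q+2,3q-5]$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
\emph{Qubit staging.} Consecutive CNOTs share a qubit, so all $Lq$ of them are
totally ordered. Any $q-g+1$ consecutive CNOTs have distinct targets, so a
stage holds at most $q-g$. This gives the bound on exchanges. Each qubit that
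is sharded at the first CNOT of a layer is a target later in that layer. The
exchanges between its first and last CNOT therefore have sizes $k_i$ with
$\sum k_i\ge g$, and they send $\sum(1-2^{-k_i})M\ge(1-2^{-g})M$ entries.

\emph{Layouts.} Call $m$ \emph{good} if $m\not\equiv0,-1\pmod q$. Set
$f_1=q-2$. Given $f_j$, let $c_j$ be the largest integer such that $[c_j,f_j]$
contains $g$ good integers, and set $f_{j+1}=c_j+3q-5$. Then $c_j$ is good,
and $n_j=f_j-c_j+1\le g+2$. Define
\[
\bb S_j=\spn\{\mb s_m: m\in[c_j,f_j]\text{ good}\}.
\]
The vectors $\mb y_{c_j},\dots,\mb y_{f_j+1}$ number at most $g+3\le q-1$.
Just after $\mathcal G_{f_j+1}$ they are $\mb Y$ operators on distinct qubits.
Hence $\bb S_j$ is isotropic of dimension $g$.

\emph{Consecutive layouts.} Shifting $[c_{j+1},f_{j+1}]$ down by $3q$
preserves goodness and gives an interval ending at $c_j-5$. The interval from
its good left end to $f_j$ has $n_j+n_{j+1}+4\le2g+8\le q+1$ elements, so at
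most two of them are not good. Thus $n_j+n_{j+1}\le2g+2$, and
\begin{equation}\label{eq:gap}
c_{j+1}-f_j=3q-3-n_j-n_{j+1}\ge2q+2 .
\end{equation}
Since also $f_{j+1}-c_j=3q-5$, part (iv) gives $\bb S_j\perp\bb S_{j+1}$.

\emph{Windows.} The intervals $\bb I_j=[f_j+3-q,\;c_j+2q-3]$ partition the
positive integers, and $|\bb I_j|=3q-4-n_j\ge3q-g-6$. Define the deferred set
\[
\bb D_j=\{t\in[c_j+q-1,\;f_j+q+1]: q\nmid t\}\subset\bb I_j .
\]
Window $j$ consists of $\bb D_{j-1}$ followed by $\bb I_j\setminus\bb D_j$,
where $\bb D_0$ is empty and indices above $T$ are dropped. A deferred
rotation moves past only rotations at most $q-2$ places after it. By (i), this
does not change the circuit.

It remains to check that the axis of each rotation $t$ in window $j$ is
orthogonal to each generator $\mb s_m$ of $\bb S_j$. Put $k=t-m$.
\begin{itemize}
\item If $t\in\bb I_j$ and $q\mid t$, then $k\in[3-q,2q-3]$. Also
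$k\not\equiv0,1\pmod q$ because $m$ is good. Apply (iii).
\item If $t\in\bb I_j\setminus\bb D_j$ and $q\nmid t$, then
$k\in[3-q,q-2]\cup[q+2,2q-3]$. Apply (ii).
\item If $t\in\bb D_{j-1}$, then $k\ge c_{j-1}+q-1-f_j=4-2q$, and
$k\le f_{j-1}+q+1-c_j\le-q-1$ by \eqref{eq:gap}. Apply (ii).
\end{itemize}
We have a schedule with at most $\lceil T/(3q-g-6)\rceil+1$ windows. The proof
of Theorem~\ref{thm:main} executes it, readout included, with at most that
many exchanges.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\toprule
Qubits & Accelerators & Any qubit staging & Stabilizer sharding & Upper bound from\\
\midrule
24 & 16 & $\ge119$ & $\le41$ & Theorem~\ref{thm:ladder}\\
24 & 256 & $\ge149$ & $\le43$ & Theorem~\ref{thm:ladder}\\
24 & 1024 & $\ge171$ & $\le104$ & Theorem~\ref{thm:main}\\
28 & 1024 & $\ge155$ & $\le43$ & Theorem~\ref{thm:ladder}\\
\bottomrule
\end{tabular}
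\caption{Exchanges in one forward pass through $L=100$ layers, obtained by
evaluating the proved bounds at qubit and accelerator counts used by
\citet{tqd}.}
\label{tab:ladder}
\end{table}

The condition $q\ge2g+7$ covers every size in the weak scaling test of
\citet{tqd}, and their strong scaling test up to 256 accelerators
(Table~\ref{tab:ladder}). At $q=28$ and $g=10$, as $L\to\infty$, the number of
exchanges falls by a factor of at least $68/18>3.7$, and the data sent falls
by a factor of at least $68/28>2.4$.

A gap remains if a CNOT between two sharded qubits is made free by renumbering
accelerators, as in \citet{haner}. For any fixed sharded set, some CNOT of
each layer has a local control and a sharded target. At least $L$ exchanges
are then still needed.

\section{Conclusion}

Sharding by commuting Pauli operators makes the communication of exact,
differentiable statevector simulation independent of the number of Clifford
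gates. It guarantees $2q-\frac52g+\frac12$ rotations per all-to-all, which is
optimal for these layouts up to an additive $O((\log q)/g)$. It needs no new
collective operation.

The lower bounds concern the stated models, and do not restrict tensor network
or path-sum methods. We claim no gain on every circuit. A dense two-qubit gate
decomposes into many rotations, and shallow local circuits can already have
few stages. Each exchange also comes with a local Clifford, so the effect on
walltime has to be measured. Besides such profiling, open problems include the
optimal rate for the ladder ansatz and an extension of
Proposition~\ref{prop:greedy} to schedules that reorder commuting rotations.

\begin{thebibliography}{99}\small

\bibitem[Aaronson and Gottesman(2004)]{ag}
S.~Aaronson and D.~Gottesman. Improved simulation of stabilizer circuits.
\emph{Phys. Rev. A}, 70:052328, 2004.

\bibitem[Bravyi and Maslov(2021)]{bm}
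S.~Bravyi and D.~Maslov. Hadamard-free circuits expose the structure of the
Clifford group. \emph{IEEE Trans. Inf. Theory}, 67(7), 2021.

\bibitem[Bravyi et~al.(2017)]{tapering}
S.~Bravyi, J.~M. Gambetta, A.~Mezzacapo, and K.~Temme. Tapering off qubits to
simulate fermionic Hamiltonians. arXiv:1701.08213, 2017.

\bibitem[Buhler et~al.(1987)]{bgh}
J.~Buhler, R.~Gupta, and J.~Harris. Isotropic subspaces for skewforms and
maximal abelian subgroups of $p$-groups. \emph{J. Algebra}, 108, 1987.

\bibitem[Chase and Labib(2026)]{clifft}
B.~A. Chase and F.~Labib. Clifft: Fast exact simulation of near-Clifford
quantum circuits. arXiv:2604.27058, 2026.

\bibitem[Cormen et~al.(1998)]{cormen}
T.~H. Cormen, T.~Sundquist, and L.~F. Wisniewski. Asymptotically tight bounds
for performing BMMC permutations on parallel disk systems.
\emph{SIAM J. Comput.}, 28(1), 1998.

\bibitem[De~Raedt et~al.(2007)]{deraedt}
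K.~De~Raedt et~al. Massively parallel quantum computer simulator.
\emph{Comput. Phys. Commun.}, 176, 2007.

\bibitem[Fang et~al.(2026)]{symft}
W.~Fang, H.~Lou, and R.~Li. SymFT: Universal fault-tolerant quantum circuit
simulation via symbolic Clifford--Pauli frames and stabilizer coordinates.
arXiv:2607.28600, 2026.

\bibitem[Gottesman(1997)]{gottesman}
D.~Gottesman. \emph{Stabilizer Codes and Quantum Error Correction}. PhD
thesis, Caltech, 1997.

\bibitem[H\"aner and Steiger(2017)]{haner}
T.~H\"aner and D.~S. Steiger. 0.5 petabyte simulation of a 45-qubit quantum
circuit. In \emph{SC17}, 2017.

\bibitem[Jones and Gacon(2020)]{gacon}
T.~Jones and J.~Gacon. Efficient calculation of gradients in classical
simulations of variational quantum algorithms. arXiv:2009.02823, 2020.

\bibitem[Jones et~al.(2023)]{jones}
T.~Jones, B.~Koczor, and S.~C. Benjamin. Distributed simulation of
statevectors and density matrices. arXiv:2311.01512, 2023.

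\bibitem[Knitter et~al.(2025)]{tqd}
O.~Knitter, J.~Mei, M.~Yamada, and M.~Roetteler. TorchQuantumDistributed.
NeurIPS AI for Science Workshop, 2025. arXiv:2511.19291.

\bibitem[Laakkonen(2026)]{laakkonen}
T.~Laakkonen. Clifford circuit synthesis for distributed quantum architectures
with arbitrary network topology. arXiv:2608.13543, 2026.

\bibitem[Litinski(2019)]{litinski}
D.~Litinski. A game of surface codes: Large-scale quantum computing with
lattice surgery. \emph{Quantum}, 3:128, 2019.

\bibitem[Liu et~al.(2026)]{qsimadv}
S.~Liu et~al. QSimAdv: A late-bound, vendor-agnostic architecture for
high-performance quantum-circuit simulation. arXiv:2608.16940, 2026.

\bibitem[Mao et~al.(2026)]{mao}
Y.~Mao, Y.~He, S.~Li, and M.~Kondo. The shape of speed: Impacts of partition
geometry and rank density in distributed quantum circuit simulations.
arXiv:2609.34369, 2026.

\bibitem[Miller et~al.(2026)]{phase2}
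M.~Miller et~al. phase2: Full-state vector simulation of quantum time
evolution at scale. \emph{Commun. AI Comput.}, 1:5, 2026. arXiv:2504.17881.

\bibitem[Ol'shanskii(1978)]{olshanskii}
A.~Yu. Ol'shanskii. The number of generators and orders of Abelian subgroups
of finite $p$-groups. \emph{Math. Notes}, 23, 1978.

\bibitem[Orfi et~al.(2026)]{orfi}
A.~Orfi, A.~Kille, J.~C. Peacock, J.~Dunham, and L.~Devos. Scalable Pauli
propagation through $\bb F_2$-linear partitioning. arXiv:2611.17262, 2026.

\bibitem[Rieger et~al.(2026)]{rieger}
C.~Rieger et~al. Hybrid method of efficient simulation of physics applications
for a quantum computer. arXiv:2602.09020, 2026.

\bibitem[Scharlau(1976)]{scharlau}
R.~Scharlau. Paare alternierender Formen. \emph{Math. Z.}, 147, 1976.

\bibitem[Xu et~al.(2024)]{atlas}
M.~Xu, S.~Cao, X.~Miao, U.~A. Acar, and Z.~Jia. Atlas: Hierarchical
partitioning for quantum circuit simulation on GPUs. In \emph{SC24}, 2024.
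arXiv:2408.09055.

\end{thebibliography}

\appendix

\section{Commutation Relations of the Ladder}\label{app:ladder}

\begin{proof}[Proof of Lemma~\ref{lem:comm}]
Carry a label $\mb s$ through the sequence of CNOTs. Let $a_t$ and $b_t$ be
its $\mb X$ and $\mb Z$ bits on qubit $t\bmod q$ just after $\mathcal G_t$. A
CNOT adds the control's $\mb X$ bit to the target, and adds the target's
$\mb Z$ bit to the control. Qubit $t\bmod q$ is the control of
$\mathcal G_{t-q}$, then the target of $\mathcal G_{t-1}$, and then the
control of $\mathcal G_t$. Therefore, modulo 2,
\begin{align*}
a_t&=a_{t-1}+a_{t-q}, & b_t&=b_{t-q}+b_{t-q+1},\\
\omega(\mb s,\mb y_t)&=a_t+b_t, & \omega(\mb s,\mb y'_t)&=a_t+b_{t-q}.
\end{align*}

Let $\alpha$ be the two-sided solution of
$\alpha_t=\alpha_{t-1}+\alpha_{t-q}$ with $\alpha_0=1$ and
$\alpha_1=\dots=\alpha_{q-1}=0$. For $\mb s=\mb y_m$ we have $a_m=b_m=1$, and
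$a_{m+i}=b_{m-i}=0$ for $i\in[1,q-1]$. The recurrence for $b$ is the time
reversal of the one for $a$, so $a_t=\alpha_{t-m}$ and $b_t=\alpha_{m-t}$.
Hence
\[
\gamma_k:=\omega(\mb y_m,\mb y_{m+k})=\alpha_k+\alpha_{-k},\qquad
\beta_k:=\omega(\mb y_m,\mb y'_{m+k})=\alpha_k+\alpha_{q-k}.
\]

Running the recurrence forward gives $\alpha_k=1$ on $[q,2q-1]$, and
$\alpha_k=k\bmod2$ on $[2q,3q-1]$. Running it backward, as
$\alpha_{t-q}=\alpha_t+\alpha_{t-1}$, shows that for $k\in[1,3q-4]$ we have
$\alpha_{-k}=1$ exactly when $k\in\{q-1,\,q,\,2q-2,\,2q\}$. It follows that
\[
\gamma_k=\gamma_{-k}=\begin{cases}
0&k\in[0,q-2],\\ 1&k\in[q+1,2q-3],\\ k\bmod2&k\in[2q+1,3q-4],
\end{cases}
\qquad
\beta_k=\begin{cases}
1&k\in[2-q,-1],\\ 0&k\in[0,q],\\ 1&k\in[q+1,2q-2].
\end{cases}
\]
This gives (i). Parts (ii), (iii) and (iv) follow, respectively, from
\[
\omega(\mb s_m,\mb y_{m+k})=\gamma_k+\gamma_{k-1},\qquad
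\omega(\mb s_m,\mb y'_{m+k})=\beta_k+\beta_{k-1},\qquad
\omega(\mb s_m,\mb s_{m+k})=\gamma_{k-1}+\gamma_{k+1}.\qedhere
\]
\end{proof}

\end{document}
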